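\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thrm]{Definition}
\newtheorem{exmple}[thrm]{Example}
\newtheorem{rmk}[thrm]{Remark}
\newtheorem{ques}[thrm]{Question}

\DeclareMathOperator{\Eff}{\overline{Eff}}
\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\Lef}{Lef}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}

\title{Hard Lefschetz classes need not be big}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On surfaces, complex tori and hyperk\"ahler manifolds, a $(1,1)$-class is big as soon as it can be joined to the K\"ahler cone through classes satisfying the hard Lefschetz theorem. We show that this criterion fails for projective manifolds of every dimension $n\geq 4$. In one example, a one-parameter group of Hodge automorphisms of the cohomology algebra moves every ample class out of the pseudo-effective cone. In another, the Picard number is two and every non-zero pseudo-effective class satisfies the hard Lefschetz theorem and the Hodge--Riemann relations.
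\end{abstract}

\maketitle

\section{Introduction}

On a projective surface, the Riemann--Roch theorem shows that every divisor class in the positive cone is big. The cup product therefore produces sections, even if one does not know where the ample cone lies inside the positive cone. In this paper we ask whether the cohomology algebra does the same in higher dimension. We show that from dimension four on it does not.

All varieties are defined over $\CC$.

\subsection{The Lefschetz cone}
The following cone is the natural replacement for the positive cone of a surface.

\begin{defn}
Let $X$ be a compact K\"ahler manifold of dimension $n$. A class $\alpha\in H^{1,1}(X,\RR)$ is a \emph{Lefschetz class} if
\[
\alpha^{n-j}\colon H^{j}(X,\RR)\to H^{2n-j}(X,\RR)
\]
is an isomorphism for every $j<n$. The \emph{Lefschetz cone} $\Lef(X)$ is the connected component of the set of Lefschetz classes that contains the K\"ahler cone.
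\end{defn}

The cone $\Lef(X)$ is open, and its elements satisfy the Hodge--Riemann relations in all degrees (Lemma \ref{lem HR}).

\begin{ques}\label{ques main}
Is every class in $\Lef(X)$ big?
\end{ques}

\begin{exmple}\label{ex known}
On a surface, $\Lef(X)$ is the positive cone. On a complex torus it is the K\"ahler cone. On a hyperk\"ahler manifold it lies in the positive cone of the Beauville--Bogomolov form, which consists of big classes by a theorem of Huybrechts \cite{Huy}. In these three cases the answer is yes.
\end{exmple}

Our first result answers Question \ref{ques main} in the negative. We write $\langle D_1,D_2\rangle$ for the closed convex cone spanned by two classes.

\begin{thrm}\label{thm product}
Let $n\geq 4$ and set $t=2/(5n-4)$. There is a simply connected smooth projective variety $X$ of dimension $n$, and a basis $A,G$ of $H^2(X,\QQ)$ consisting of divisor classes, such that:
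\begin{enumerate}
\item $H^*(X,\QQ)=\QQ[A,G]/(A^{n-1},G^3)\oplus P$, where $P\subset H^n(X,\QQ)$ is a sub-Hodge structure annihilated by $H^2(X,\QQ)$;
\item $\Eff^1(X)=\langle A+tG,\,G\rangle$ and $\Nef^1(X)=\langle A+(1+t)G,\,G\rangle$;
\item $\Lef(X)$ is the interior of $\langle A,G\rangle$.
\end{enumerate}
In particular, for $0<s<t$ the class $A+sG$ lies in $\Lef(X)$ and is not pseudo-effective.
\end{thrm}

\subsection{Automorphisms of the cohomology algebra}
One might hope to repair the criterion by imposing more conditions, such as the mixed Hodge--Riemann relations or further inequalities between intersection numbers. This is impossible. Apart from $P$, the algebra above is that of $\PP^{n-2}\times\PP^2$, and it inherits the scaling symmetry of the product.

\begin{thrm}\label{thm auto}
Let $X$ be as in Theorem \ref{thm product}. There is an algebraic action $\lambda\mapsto\varphi_\lambda$ of $\mathbb{G}_m$ on $H^*(X,\QQ)$ that preserves the cup product, the Hodge decomposition and the integral over $X$, and has the following property. For every ample class $\alpha$ and all sufficiently large $\lambda>0$, the class $\varphi_\lambda(\alpha)$ is not pseudo-effective.
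\end{thrm}

Thus a condition on a class that holds for all ample classes, and depends only on the rational cohomology algebra with its Hodge structure and integral, cannot imply pseudo-effectivity.

\subsection{The opposite inclusion}
In Theorem \ref{thm product} the pseudo-effective cone and the Lefschetz cone share a boundary ray. A symmetric version of the construction removes it.

\begin{thrm}\label{thm two sided}
For every $n\geq 4$ there is a simply connected smooth projective variety $X$ of dimension $n$, with second Betti number and Picard number equal to two, such that
\[
\Eff^1(X)\setminus\{0\}\subset\Lef(X).
\]
\end{thrm}

In particular $D^n>0$ for every non-zero pseudo-effective class $D$ on this variety, although the volume vanishes on the two boundary rays.

\subsection{Earlier work}
Looijenga and Lunts \cite{LL} studied Lefschetz classes through the Lie algebra they generate. Voisin \cite{Voi} used Hodge structures on cohomology algebras to constrain the geometry of K\"ahler manifolds. Wilson \cite{Wil} approaches the boundedness of Calabi--Yau threefolds of a given topological type by looking for big divisors in a cone determined by the cubic form. We do not know of a reference that poses Question \ref{ques main} in general. It is the common extension of Example \ref{ex known} and of the problem that arises in Wilson's work.

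The standard numerical criteria for positivity need geometric input. The theorem of Demailly and P\u{a}un \cite{DP} involves all subvarieties. Siu's inequality \cite[Theorem 2.2.15]{Laz} and its transcendental version, recently proved by Tosatti \cite{Tos}, apply to a difference of two nef classes. By Theorem \ref{thm auto}, nefness there cannot be weakened to a condition on the cohomology algebra.

Our automorphisms do not preserve the integral lattice, and we make no claim about Calabi--Yau manifolds or about dimension three. In particular the results do not bear on Wilson's boundedness question itself.

\subsection{Outline of the paper}
The variety in Theorem \ref{thm product} contains disjoint planes with normal bundle $\OO(-1)^{\oplus(n-2)}$. For $n=4$ these are the flipping planes of Kawamata \cite{Kaw}. Their contraction is small, so by de Cataldo and Migliorini \cite{dCM} the hard Lefschetz theorem survives on the corresponding wall of the nef cone. Beyond that wall each plane contributes positively to the top self-intersection but not to the volume. When the fibration on the far side has large enough degree, the Lefschetz property persists until after the volume has vanished. The proofs are direct and do not use the flip.

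Section \ref{sec prelim} collects the tools. Section \ref{sec construction} constructs a family of complete intersections and computes their cones and intersection numbers. Theorems \ref{thm product} and \ref{thm auto} are proved in Section \ref{sec algebra}, and Theorem \ref{thm two sided} in Section \ref{sec two sided}.

\section{Preliminaries}\label{sec prelim}

We denote by $\Eff^1(X)$ and $\Nef^1(X)$ the cones of pseudo-effective and of nef divisor classes. Cohomology has rational coefficients unless stated otherwise.

\subsection{Hodge--Riemann relations}

\begin{lem}\label{lem HR}
Every $\alpha\in\Lef(X)$ satisfies the Hodge--Riemann relations.
\end{lem}

\begin{proof}
Let $p+q\leq n$. For a Lefschetz class $\alpha$, the primitive subspace of $H^{p,q}$ is the kernel of the surjective map $\alpha^{n-p-q+1}\colon H^{p,q}\to H^{n-q+1,n-p+1}$, so it varies continuously with $\alpha$. The Lefschetz decomposition shows that the Hodge--Riemann form is non-degenerate on this subspace. Its signature is therefore constant on $\Lef(X)$ and equals its value at a K\"ahler class.
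\end{proof}

\subsection{Lefschetz hyperplane theorem}
We use the following form of the theorem \cite[Part II, \S 1.2]{GM}.
\begin{itemize}
\item Let $U\subset\PP^M$ be a smooth connected locally closed subvariety of dimension $d\geq2$ and let $L$ be a general hyperplane. Then the pair $(U,U\cap L)$ is $(d-1)$-connected. In particular $H^j(U)\to H^j(U\cap L)$ is an isomorphism for $j<d-1$.
\end{itemize}

\begin{lem}\label{lem lefschetz}
Let $n\geq4$, let $V$ be the total space of a vector bundle over a product $B$ of projective spaces, and let $V^\circ\subset V$ be a Zariski open set whose complement has codimension at least $n$. Let $X\subset V$ be smooth, projective and of pure dimension $n$, and put $X^\circ=X\cap V^\circ$. Suppose that
\begin{enumerate}
\item $\dim(X\setminus X^\circ)\leq2$;
\item $X^\circ$ is the intersection of general members of linear systems, each of which embeds $V^\circ$ in a projective space.
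\end{enumerate}
Then $X$ is connected and simply connected, the map $X\to B$ is finite, and $H^j(B)\to H^j(X)$ is an isomorphism for $j<n$.
\end{lem}

\begin{proof}
The map $X\to B$ is proper and affine, hence finite. By the assumption on the codimension, $V^\circ$ is simply connected and $H^j(B)\cong H^j(V^\circ)$ for $j\leq 2n-2$. Applying the hyperplane theorem repeatedly, we find that $X^\circ$ is connected and simply connected, and that the composition
\[
H^j(B)\to H^j(X)\to H^j(X^\circ)
\]
is an isomorphism for $j<n$. By (1), $X$ is also connected and simply connected, and the second arrow is injective for $j<2(n-2)$. Since $n\leq2(n-2)$, the first arrow is an isomorphism for $j<n$.
\end{proof}

\subsection{Classes that are not big}
We locate the boundary of the pseudo-effective cone by means of covering families of curves.

\begin{lem}\label{lem not big}
Let $X$ be an irreducible smooth projective variety of dimension $n$. Let $x_1,\dots,x_n$ be sections of a line bundle $H$ with common zero set $\Sigma\neq X$, and let $\rho\colon X\setminus\Sigma\to\PP^{n-1}$ be the map they define. Suppose that $\Lambda\subset\PP^{n-1}$ is a Zariski closed set such that
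\begin{enumerate}
\item if points $P_m\in X\setminus\Sigma$ converge to a point of $\Sigma$, then all limit points of $\rho(P_m)$ lie in $\Lambda$;
\item the image of $\rho$ is not contained in $\Lambda$.
\end{enumerate}
Then $H$ is not big.
\end{lem}

\begin{proof}
If $H$ were big, some multiple of it would be the sum of an ample divisor and an effective divisor $E$. By (2) there is a point $P\notin\Sigma\cup E$ with $\rho(P)\notin\Lambda$. The fiber of $\rho$ through $P$ is compact by (1), and has dimension at least one at $P$. It therefore contains a complete irreducible curve $C$ through $P$. Some $x_i$ has no zero on $C$, so $H\cdot C=0$. But $C\not\subset E$ gives $H\cdot C>0$, a contradiction.
\end{proof}

\subsection{Toric varieties of Picard number two}\label{sec toric}
Consider a $\mathbb{Z}^2$-graded polynomial ring whose variables have degrees in a strictly convex cone. Suppose that a ray strictly separates the degrees $u_1,\dots,u_a$ of one group of variables from the degrees $v_1,\dots,v_b$ of the others, with $a,b\geq2$. Then
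\[
\overline V=\big((\CC^a\setminus0)\times(\CC^b\setminus0)\big)/(\CC^*)^2
\]
is a simplicial projective toric variety. In our examples the action is free outside a subset of codimension at least two. Degrees are then identified with divisor classes, and
\[
H^*(\overline V)=\mathrm{Sym}(\QQ^2)/(u_1\cdots u_a,\ v_1\cdots v_b).
\]
See \cite[Theorem 12.4.1 and Chapter 14]{CLS}.

\section{Complete intersections containing planes}\label{sec construction}

Throughout this section we fix integers $n\geq4$, $r\geq1$ and $k_1,k_2\geq r$.

\subsection{The construction}
Take variables
\[
x=(x_1,\dots,x_n),\qquad y=(y_0,y_1,y_2),\qquad z=(z_0,\dots,z_{n+2})
\]
of degrees
\[
\deg x_i=H=(r,-1),\qquad \deg y_i=G=(0,1),\qquad \deg z_i=\xi=(1,0).
\]
Thus $r\xi=H+G$. Let $\overline V$ be the toric variety attached to the two groups $(x,z)$ and $y$. It has dimension $2n+4$. The open set $V=\{z\neq0\}$ is the total space of $\OO(r,-1)^{\oplus n}$ over $B=\PP^{n+2}\times\PP^2$, and its complement is $\PP^{n-1}\times\PP^2$. Let $V^\circ=\{x\neq0\}\subset V$ be the complement of the zero section.

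\begin{lem}\label{lem embed}
The polynomials of degree $r\xi$ embed $V^\circ$ in a projective space. So do those of degree $H+k\xi$, for every $k\geq r$.
\end{lem}

\begin{proof}
The monomials of degree $r\xi$ are the products $x_iy_j$ and the monomials of degree $r$ in $z$. On the open set where $z_0^r\neq0$ and $x_1y_0\neq0$, normalize $z_0=y_0=1$. The affine coordinates are then ratios of these monomials:
\[
z_l=\frac{z_0^{r-1}z_l}{z_0^r},\qquad x_i=\frac{x_iy_0}{z_0^r},\qquad y_j=\frac{x_1y_j}{x_1y_0}.
\]
Open sets of this type cover $V^\circ$, which proves the first claim. The polynomials of degree $H+(k-r)\xi$ have no common zero on $V^\circ$, and multiplying them by those of degree $r\xi$ gives the second.
\end{proof}

Let $X\subset\overline V$ be the zero scheme of general polynomials $f_1,\dots,f_{n+2}$ of degree $r\xi$ and general polynomials $g_1,g_2$ of degrees $H+k_1\xi$, $H+k_2\xi$. The grading forces them to have the form
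\begin{equation}\label{eq shape}
f_j=p_j(z)+q_j(x,y),\qquad g_i=\sum_{l=1}^n a_{il}(z)\,x_l+h_i(x,y,z),
\end{equation}
where $q_j$ is bilinear and $h_i$ lies in the ideal $(x_1,\dots,x_n)^2$. A general choice has the following properties.
\begin{enumerate}
\item[(a)] The $n+2$ forms $q_j$ have no common zero on $\PP^{n-1}\times\PP^2$.
\item[(b)] The forms $p_j$ cut out a reduced finite set $S\subset\PP^{n+2}$.
\item[(c)] The matrix $(a_{il}(s))$ has rank two for each $s\in S$. Let $\Lambda\subset\PP^{n-1}$ be the union of the projectivized kernels of these matrices.
\item[(d)] The set of points of $X\cap V^\circ$ with $[x]\in\Lambda$ has dimension at most $n-2$.
\end{enumerate}
Only (d) needs an argument. Fix the $p_j$ and the $a_{il}$. This fixes the set $\{[x]\in\Lambda\}$, which has codimension two in $V^\circ$. The terms $q_j$ and $h_i$ still range over vector spaces with no common zero on $V^\circ$; for $h_i$ use the monomials $x_l^2y_jz_m^{k_i-r}$. Passing through a given point of $V^\circ$ therefore imposes $n+4$ independent affine conditions on these terms, and (d) follows by counting dimensions.

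\subsection{Topology and cones}

\begin{prop}\label{prop topology}
The scheme $X$ is a simply connected smooth projective variety of dimension $n$. It is finite over $\PP^{n+2}\times\PP^2$, and $H^j(\PP^{n+2}\times\PP^2)\cong H^j(X)$ for $j<n$.
\end{prop}

\begin{proof}
By (a), $X$ is contained in $V$. By Lemma \ref{lem embed} and Bertini's theorem, its equations meet transversally on $V^\circ$. The rest of $X$ is
\[
\Sigma=X\cap\{x=0\}=S\times\PP^2.
\]
At a point of $\Sigma$, the differentials $df_j$ are independent on the tangent space of the zero section by (b). The differentials $dg_1,dg_2$ vanish on that tangent space and are independent by (c). Hence $X$ is smooth of dimension $n$ along $\Sigma$ as well. Since $\dim\Sigma=2$, Lemma \ref{lem lefschetz} applies.
\end{proof}

In particular $H,G$ is a basis of $H^2(X)$.

\begin{prop}\label{prop cones}
We have $\Eff^1(X)=\langle H,G\rangle$ and $\Nef^1(X)=\langle H+G,G\rangle$.
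\end{prop}

\begin{proof}
The classes $\xi$ and $G$ are nef. Neither is ample, since $\xi$ is trivial on $\Sigma$ and $G^3=0$. This determines the nef cone.

The classes $H$ and $G$ are effective, and $G$ is not big. It remains to see that $H$ is not big, for which we apply Lemma \ref{lem not big}. Consider points of $X\setminus\Sigma$ converging to a point of $\{s\}\times\PP^2$. In an affine chart of $V$ around the limit, \eqref{eq shape} gives
\[
\sum_l a_{il}(z)\,x_l=O(|x|^2)\qquad(i=1,2).
\]
Dividing by $|x|$, we see that every limit of $[x]$ lies in the kernel of $(a_{il}(s))$. This is condition (1) of the lemma, and condition (2) follows from (d).
\end{proof}

\subsection{Intersection numbers}

\begin{prop}\label{prop numbers}
On $X$ we have $G^3=0$ and
\[
H^n=r^{n+2},\qquad H^{n-1}G=r^n(k_1k_2-r^2),\qquad H^{n-2}G^2=r^n(r+k_1)(r+k_2).
\]
\end{prop}

\begin{proof}
By Section \ref{sec toric}, the relations $G^3=0$ and $H^n\xi^{n+3}=0$ hold on $\overline V$. Moreover $\int_{\overline V}H^nG^2\xi^{n+2}=1$, because the divisors of the variables other than $y_0,z_0$ meet transversally in a single point, which lies in $V$. For a form $Q$ of degree $n+2$ in $H,G$, put $I(Q)=\int_{\overline V}Q\,\xi^{n+2}$. Then $I$ vanishes on multiples of $G^3$ and of $H^n(H+G)$, so
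\[
I(H^nG^2)=1,\qquad I(H^{n+1}G)=-1,\qquad I(H^{n+2})=1.
\]
Set $d_i=r+k_i$. The class of $X$ is
\[
(r\xi)^{n+2}(H+k_1\xi)(H+k_2\xi)=r^n\,\xi^{n+2}\,(d_1H+k_1G)(d_2H+k_2G).
\]
Hence $H^{n-2}G^2$, $H^{n-1}G$ and $H^n$ are equal to $r^n$ times
\[
d_1d_2,\qquad d_1k_2+d_2k_1-d_1d_2,\qquad (d_1-k_1)(d_2-k_2)
\]
respectively. These are the stated values.
\end{proof}

Note that $H^n=r^{n+2}$ is exactly the number of planes in $\Sigma$, while the volume of $H$ is zero.

\begin{exmple}
The choice $r=1$, $k_1=k_2=3$ already answers Question \ref{ques main}. Put $\alpha=H+sG$ and $m_j=\alpha^{n-j}G^j$. Then $m_j=0$ for $j\geq3$, and
\[
m_0=1+8ns+16\tbinom n2s^2,\qquad m_1=8+16(n-1)s,\qquad m_2=16.
\]
For $2i<n$, the classes $\alpha^{i-j}G^j$ with $0\leq j\leq\min(i,2)$ form a basis of $H^{2i}(X,\RR)$. In this basis the pairing defined by $\alpha^{n-2i}$ has determinant $m_0$ if $i=0$, and $-m_2^3$ if $i\geq2$. For $i=1$ the determinant is
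\[
m_0m_2-m_1^2=-48-128(n-2)s-256\tbinom{n-1}2s^2.
\]
None of these vanishes for $s\geq0$, and there is no odd cohomology below degree $n$. Thus the boundary class $H$ of $\Eff^1(X)$ lies in the open cone $\Lef(X)$.
\end{exmple}

\section{The cohomology algebra}\label{sec algebra}

We now choose the parameters so that the intersection form becomes that of a product. Let $X$ be the variety of Section \ref{sec construction} for
\[
r=2n(n-1),\qquad k_1=n(3n-2),\qquad k_2=8(n-1)^2.
\]
These satisfy $k_1,k_2\geq r$. Put $t=2/(5n-4)$ and $A=H-tG$.

\begin{lem}\label{lem A}
We have $A^{n-2}G^2>0$, and $A^{n-1}=0$ in $H^{2n-2}(X)$.
\end{lem}

\begin{proof}
Our choice gives
\[
(r+k_1)(r+k_2)=r(5n-4)^2,\qquad k_1k_2-r^2=2(n-1)r(5n-4).
\]
With $e=r^{n+1}(5n-4)^2$, Proposition \ref{prop numbers} becomes
\[
H^{n-2}G^2=e,\qquad H^{n-1}G=(n-1)te,\qquad H^n=\tbinom n2t^2e.
\]
Using $G^3=0$ we obtain $A^{n-2}G^2=e$ and
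\begin{align*}
A^{n-1}G&=(n-1)te-(n-1)te=0,\\
A^n&=\tbinom n2t^2e-n(n-1)t^2e+\tbinom n2t^2e=0.
\end{align*}
Since $A$ and $G$ span $H^2(X)$, Poincar\'e duality gives $A^{n-1}=0$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm product} and \ref{thm auto}]
By Lemma \ref{lem A} there is a homomorphism of graded algebras
\[
R=\QQ[A,G]/(A^{n-1},G^3)\longrightarrow H^*(X).
\]
The algebra $R$ satisfies Poincar\'e duality and its top class has non-zero image, so the homomorphism is injective. It is surjective in degrees less than $n$ by Proposition \ref{prop topology}, and hence in degrees greater than $n$ by duality.

The intersection pairing is non-degenerate on $R\cap H^n(X)$, a space which is zero when $n$ is odd. Let $P\subset H^n(X)$ be its orthogonal complement. Then $H^*(X)=R\oplus P$, and $P$ is a sub-Hodge structure because $R$ consists of algebraic classes. If $D\in H^2(X)$ and $\eta\in P$, then $D\eta$ pairs to zero with $H^{n-2}(X)\subset R$, so $D\eta=0$. This proves part (1) of Theorem \ref{thm product}. Part (2) is Proposition \ref{prop cones}.

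Define $\varphi_\lambda$ on $R$ to be the algebra automorphism with
\[
\varphi_\lambda(A)=\lambda^2A,\qquad\varphi_\lambda(G)=\lambda^{2-n}G,
\]
and let it act as the identity on $P$. It fixes $A^{n-2}G^2$, so it preserves the integral. Elements of $R$ of positive degree annihilate $P$, and $P\cdot P\subset H^{2n}(X)$. Hence $\varphi_\lambda$ is multiplicative on all of $H^*(X)$. It preserves the Hodge decomposition, since it rescales the Hodge classes $A^iG^j$ and fixes $P$.

Finally,
\[
\varphi_\lambda(A+sG)=\lambda^2\big(A+\lambda^{-n}sG\big).
\]
An ample class is a positive multiple of $A+sG$ with $s>1+t$, and its image is not pseudo-effective once $\lambda^n>s/t$. This proves Theorem \ref{thm auto}. The same formula shows that every class in the interior of $\langle A,G\rangle$ is the image of an ample class under some $\varphi_\lambda$, and so is a Lefschetz class. Multiples of $A$ and of $G$ are not Lefschetz classes, because $A^n=G^n=0$. This proves part (3).
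\end{proof}

\begin{rmk}
Any finite set of classes in $\Lef(X)$ is the image of a set of ample classes under a single $\varphi_\lambda$. Thus every relation in the cohomology algebra that holds for tuples of ample classes holds throughout $\Lef(X)$. This includes the mixed Hodge--Riemann relations and the Khovanskii--Teissier inequalities.
\end{rmk}

\begin{rmk}
Let $L$ be a line bundle whose class is a positive multiple of $A+sG$, with $0<s<t$. It is relatively ample for the map $X\to\PP^2$, so $H^q(X,mL)=0$ for $q>2$ and $m\gg0$. Also $H^0(X,mL)=0$ and $L^n>0$. The positive Euler characteristic is therefore accounted for by $h^2(X,mL)$, which grows like $m^n$.
\end{rmk}

\section{A pseudo-effective cone inside the Lefschetz cone}\label{sec two sided}

We prove Theorem \ref{thm two sided} by carrying out the construction on both sides of the nef cone.

\subsection{The construction}
Fix $n\geq4$ and $k\geq6$, and put $N=2n$. Take two sets $z,z'$ of $N+1$ variables and two sets $x,x'$ of $n$ variables, with degrees
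\[
\xi=(1,0),\qquad\xi'=(0,1),\qquad H=(2,-1),\qquad H'=(-1,2)
\]
for $z$, $z'$, $x$, $x'$ respectively. Let $\overline V$ be the toric variety attached to the groups $(x,z)$ and $(x',z')$. It has dimension $2N+2n$. Its open set $V=\{z\neq0,\ z'\neq0\}$ is the total space of $\OO(2,-1)^{\oplus n}\oplus\OO(-1,2)^{\oplus n}$ over $\PP^N\times\PP^N$. Put $V^\circ=\{x\neq0,\ x'\neq0\}\subset V$.

Let $X_k\subset\overline V$ be the zero scheme of the following $2N+n$ general polynomials:
\begin{itemize}
\item $f_1,\dots,f_N$ of degree $6\xi$, and $f_1',\dots,f_N'$ of degree $6\xi'$;
\item $g_1,g_2$ of degree $H+k\xi$, and $g_1',g_2'$ of degree $H'+k\xi'$;
\item $n-4$ polynomials of degree $6\xi+6\xi'$.
\end{itemize}

\begin{prop}\label{prop second}
The scheme $X_k$ is a simply connected smooth projective variety of dimension $n$. We have $H^j(\PP^N\times\PP^N)\cong H^j(X_k)$ for $j<n$, and $\Eff^1(X_k)=\langle H,H'\rangle$.
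\end{prop}

\begin{proof}
The construction is symmetric in the primed and unprimed variables, so each statement below has a primed counterpart.

The monomials $z_l^6$, $(x_iz_l')^3$ and $(x_i^2x_j')^2$ have degree $6\xi$ and no common zero on $\overline V$. Since $\overline V\setminus V$ has dimension $N+2n-1<2N$, the first $2N$ equations have no common zero there. Thus $X_k\subset V$.

In the chart $z_0=z_0'=1$, $x_1\neq0$, the affine coordinates are recovered as regular functions of the ratios of the monomials
\[
z_0^5z_l,\qquad z_0^4x_iz_l',\qquad z_0^3x_1^2x_j'
\]
of degree $6\xi$. As in Lemma \ref{lem embed}, the polynomials of degree $6\xi$ therefore embed $V^\circ$. Each of our degrees is the sum of $6\xi$ or $6\xi'$ and a degree without base points on $V^\circ$, so all our linear systems embed $V^\circ$.

The grading again forces
\[
f_j\equiv p_j(z)\ \bmod (x),\qquad g_i\equiv\sum_l a_{il}(z)\,x_l\ \bmod (x)^2.
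\]
Define $S\subset\PP^N$ and $\Lambda\subset\PP^{n-1}$ as in Section \ref{sec construction}. Properties (b), (c) and (d) hold for the same reasons. For (d), use the monomials $z_m^4x_iz_l'$ in $f_j$ and $z_m^{k-2}x_i^2z_l'$ in $g_1,g_2$.

To prove smoothness, divide $V$ into four strata according to which of $x$ and $x'$ vanish. On a given stratum, $g_1,g_2$ vanish identically if $x=0$, and $g_1',g_2'$ do so if $x'=0$. All other equations move in systems without base points on the stratum, and so meet transversally on it. The differentials of the identically vanishing equations are zero on the tangent space of the stratum. They are independent at points of $X_k$ by (c), since $dg_i$ involves only $dx$ and $dg_i'$ involves only $dx'$. Hence $X_k$ is smooth of pure dimension $n$. The same count shows that $X_k\setminus V^\circ$ has dimension at most two. Lemma \ref{lem lefschetz} now gives the topological statements.

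The classes $H$ and $H'$ are effective and form a basis of $H^2(X_k)$. Neither is big, by Lemma \ref{lem not big} applied exactly as in Proposition \ref{prop cones}. They therefore span the pseudo-effective cone.
\end{proof}

\subsection{The limiting intersection form}
Let $Y\subset\PP^{n-1}\times\PP^{n-1}$ be a smooth complete intersection of $n-2$ divisors of bidegrees
\[
(2,1),\ (1,2),\ (1,1),\dots,(1,1).
\]
It has dimension $n$. We also write $H,H'$ for its two hyperplane classes.

\begin{lem}\label{lem limit}
There is a constant $c>0$ such that
\[
\lim_{k\to\infty}k^{-4}\int_{X_k}Q=c\int_YQ
\]
for every form $Q$ of degree $n$ in $H,H'$. Moreover $H^n>0$ and $H'^n>0$ on every $X_k$.
\end{lem}

\begin{proof}
On $\overline V$ we have $H^n\xi^{N+1}=H'^n\xi'^{N+1}=0$ and $\int_{\overline V}H^n\xi^NH'^n\xi'^N=1$. The class of $X_k$ is
\[
6^{2N+n-4}\,\xi^N\xi'^N(\xi+\xi')^{n-4}(H+k\xi)^2(H'+k\xi')^2.
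\]
After division by $k^4$ it converges to a positive multiple of
\[
\xi^{N+1}\xi'^{N+1}\cdot\xi\,\xi'(\xi+\xi')^{n-4}.
\]
The first factor is a positive multiple of the class of $\{z=z'=0\}\cong\PP^{n-1}\times\PP^{n-1}$, on which $H$ and $H'$ are the hyperplane classes. Since
\[
3\xi=2H+H',\qquad3\xi'=H+2H',\qquad\xi+\xi'=H+H',
\]
the first claim follows.

In any product containing $H^n\xi^N$ we may set $\xi=0$ in the remaining factors. This replaces $H$ by $-\xi'$ and $H'$ by $2\xi'$. Hence $\int_{\overline V}H^n\xi^N\xi'^{N+n}=2^{-n}$, and
\[
\int_{X_k}H^n=6^{2N+n-4}\,(k+2)^2\,2^{-n}>0.
\]
The same holds for $H'$ by symmetry.
\end{proof}

For an integer $i$ with $1\leq i<n/2$, let $\mathcal{P}_i$ be the space of real forms of degree $i$ in $H,H'$. It is identified with $H^{2i}(X_k,\RR)$ by Proposition \ref{prop second}, and with $H^{2i}(Y,\RR)$ by the hyperplane theorem.

\begin{lem}\label{lem Y}
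Let $1\leq i<n/2$. For every non-zero $\alpha\in\langle H,H'\rangle$, the pairing
\[
(Q_1,Q_2)\mapsto\int_YQ_1Q_2\,\alpha^{n-2i}
\]
is non-degenerate on $\mathcal{P}_i$.
\end{lem}

\begin{proof}
For $\alpha$ in the interior of the cone this is the hard Lefschetz theorem on $Y$. By symmetry it remains to treat $\alpha=H$.

Let $e_j$ be the elementary symmetric functions of the $n-2$ positive numbers $2,\frac12,1,\dots,1$, with $e_j=0$ for $j<0$. Expanding the class of $Y$ gives $\int_YH^{n-j}H'^j=2e_{j-1}$. In the basis $H^{i-j}H'^j$ of $\mathcal{P}_i$, the pairing therefore has matrix $(2e_{j+l-1})_{0\leq j,l\leq i}$. Reversing the order of the rows, we find that its determinant is
\[
\pm2^{i+1}\det\big(e_{i-1-j+l}\big)_{0\leq j,l\leq i}.
\]
By the dual Jacobi--Trudi formula, the last determinant is the Schur polynomial of the rectangle with $i-1$ rows of length $i+1$. Since $i-1\leq n-2$, this is a non-zero polynomial with non-negative coefficients. Its value at positive numbers is thus positive.
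\end{proof}

\begin{proof}[Proof of Theorem \ref{thm two sided}]
We show that $X=X_k$ has the required property for large $k$. By Proposition \ref{prop second} there is no odd cohomology below degree $n$, so only even degrees need to be checked.

The segment joining $H$ to $H'$ is compact. Hence Lemmas \ref{lem limit} and \ref{lem Y} show that, for large $k$, the map $\alpha^{n-2i}$ is an isomorphism on $H^{2i}(X_k,\RR)$ for all $\alpha$ on this segment and all $1\leq i<n/2$.

It remains to treat $i=0$. For $0<j<n$ the number $H^{n-j}H'^j$ is positive on $Y$, and so on $X_k$ for large $k$. The numbers $H^n$ and $H'^n$ vanish on $Y$, but they are positive on $X_k$ by Lemma \ref{lem limit}. Therefore $\alpha^n>0$ on the whole segment.

Thus every non-zero class in $\Eff^1(X_k)=\langle H,H'\rangle$ is a Lefschetz class. These classes form a connected set containing the ample cone, so they lie in $\Lef(X_k)$.
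\end{proof}

\begin{thebibliography}{dCM02}

\bibitem[CLS11]{CLS}
D.~Cox, J.~Little and H.~Schenck, \emph{Toric varieties}, Graduate Studies in Mathematics 124, Amer. Math. Soc., 2011.

\bibitem[dCM02]{dCM}
M.~A.~de Cataldo and L.~Migliorini, \emph{The hard Lefschetz theorem and the topology of semismall maps}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{35} (2002), 759--772.

\bibitem[DP04]{DP}
J.-P.~Demailly and M.~P\u{a}un, \emph{Numerical characterization of the K\"ahler cone of a compact K\"ahler manifold}, Ann. of Math. (2) \textbf{159} (2004), 1247--1274.

\bibitem[GM88]{GM}
M.~Goresky and R.~MacPherson, \emph{Stratified Morse theory}, Springer, 1988.

\bibitem[Huy99]{Huy}
D.~Huybrechts, \emph{Compact hyperk\"ahler manifolds: basic results}, Invent. Math. \textbf{135} (1999), 63--113; Erratum, \textbf{152} (2003), 209--212.

\bibitem[Kaw89]{Kaw}
Y.~Kawamata, \emph{Small contractions of four dimensional algebraic manifolds}, Math. Ann. \textbf{284} (1989), 595--600.

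\bibitem[Laz04]{Laz}
R.~Lazarsfeld, \emph{Positivity in algebraic geometry I}, Springer, 2004.

\bibitem[LL97]{LL}
E.~Looijenga and V.~Lunts, \emph{A Lie algebra attached to a projective variety}, Invent. Math. \textbf{129} (1997), 361--412.

\bibitem[Tos26]{Tos}
V.~Tosatti, \emph{Transcendental Morse inequality on K\"ahler manifolds}, arXiv:2608.30153.

\bibitem[Voi08]{Voi}
C.~Voisin, \emph{Hodge structures on cohomology algebras and geometry}, Math. Ann. \textbf{341} (2008), 39--69.

\bibitem[Wil21]{Wil}
P.~M.~H.~Wilson, \emph{Boundedness questions for Calabi--Yau threefolds}, J. Algebraic Geom. \textbf{30} (2021), 631--684.

\end{thebibliography}

\end{document}
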